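\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bD}{\mathbb{D}_{\mathbf{d}}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\Muh}{\widehat{\mathcal{M}}^{\mathrm{uh}}_k}
\newcommand{\mst}{\mathrm{M}_{\mathrm{st}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sht}{sht}
\DeclareMathOperator{\vol}{vol}
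\DeclareMathOperator{\Jac}{Jac}

\title{On arcs of linear $\alpha_p$- and $\bZ/p$-quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\textsc{Abstract.} We give a short proof of the theorem of Posva, Yasuda and R\"osler that a linear $\alpha_p$-quotient and the corresponding linear $\bZ/p$-quotient have the same stringy motivic invariant. Both groups act through one action of the additive group, and a slice for that action provides coordinates in which the arcs of the two quotients are measured by the same elementary count. This count also gives the value of the invariant and the criteria for the quotients to be log canonical, canonical or terminal.
\end{quote}

\tableofcontents

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$. The representations of $\alpha_p$ and of $\bZ/p$ over $k$ are classified by the same Jordan types, and Tonini and Yasuda conjectured that quotients of the same type have equal stringy motivic invariants \cite[Conjecture 4.3]{TY20}. This was proved by Posva and Yasuda, with a combinatorial step supplied by R\"osler \cite{PY26}. Our purpose is to give a direct proof, which treats the two groups at once.

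Take integers $\bd=(d_1,\dots,d_l)$ with $0\leq d_\sigma\leq p-1$, and put
$$\bI=\{(\sigma,i)\mid 1\leq \sigma\leq l,\ 0\leq i\leq d_\sigma\},\qquad d=|\bI|,\qquad \bD=\sum_{(\sigma,i)\in\bI} i .$$
On $V=\bA^d$, with coordinates indexed by $\bI$, let $N$ be the shift operator $(Nv)_{\sigma,i}=v_{\sigma,i+1}$, where $v_{\sigma,d_\sigma+1}=0$. Since $N^p=0$, the additive group $\bG_a$ acts on $V$ by $s\cdot v=\exp(sN)v$, that is,
\begin{equation}\label{eqn:action}
(s\cdot v)_{\sigma,i}=\sum_{h=0}^{d_\sigma-i}\frac{s^h}{h!}\,v_{\sigma,i+h}.
\end{equation}
The subgroup $\alpha_p\subset\bG_a$ acts through the linear vector field with matrix $N$. The subgroup $\bZ/p\subset \bG_a$ acts through $\exp(N)$. This matrix is conjugate to $1+N$, because $\exp(N)-1$ is the product of $N$ with a unit of $k[N]$. So these are the linear actions of type $\bd$ of the two groups. We denote the quotients by $\bA/(G,\bd)$, for $G=\alpha_p$ or $\bZ/p$.

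\medskip
The idea of the proof is as follows. The group $G$ is the kernel of $\wp(s)=s^p$ or of $\wp(s)=s^p-s$. A dense open subset of $V$ is a product $\bG_a\times S$, so the quotient has a chart $\bA^1\times S$ with first coordinate $w=\wp(s)$. Along an arc, $w$ is a Laurent series. We subtract some $\wp(a)$ from it to remove the polar terms whose exponents are divisible by $p$, and we call $j$ the order of the remaining pole. Whether a point $(w,v)$ of the chart comes from an arc is then decided by the inequalities
$$\ord\,(a\cdot v)_{\sigma,i}\geq ij/p,\qquad (\sigma,i)\in\bI.$$
They are the same for both groups, and they are triangular in $v$, so their solutions are easy to count. This is done in Section \ref{section:arcs}, and it yields the three theorems of \cite{PY26}. The dimensions of the solution sets control the singularities:

\begin{introthm}[Section \ref{section:MMP}]\label{thm:MMP}
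Let $G=\alpha_p$ or $\bZ/p$, and let $\bD\geq 2$. The quotient $\bA/(G,\bd)$ is log canonical, canonical or terminal exactly when $\bD$ is at least $p-1$, $p$ or $p+1$ respectively.
\end{introthm}

Their measures add up to the stringy motivic invariant $\mst$, whose definition is recalled in Section \ref{section:mst}. Write $\sht(j)=\sum_{(\sigma,i)\in\bI}\lfloor ij/p\rfloor$.

\begin{introthm}[Section \ref{section:computation}]\label{thm:formula}
Let $G=\alpha_p$ or $\bZ/p$, and let $\bD\geq p$. Then
$$\mst\big(\bA/(G,\bd)\big)=\bL^d+\frac{\bL^{l-1}(\bL-1)}{1-\bL^{p-1-\bD}}\sum_{j=1}^{p-1}\bL^{j-\sht(j)}.$$
\end{introthm}

In \cite{PY26} the invariant of the $\alpha_p$-quotient is written as a sum over a Farey sequence. We recover that expression in Section \ref{section:Farey}, but it plays no role in the comparison of the two groups, which is the main result:

\begin{introthm}[Section \ref{section:comparison}]\label{thm:main}
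For every $\bd$,
$$\mst\big(\bA/(\alpha_p,\bd)\big)=\mst\big(\bA/(\bZ/p,\bd)\big),$$
and likewise for the invariants at the image $\mathbf{0}$ of the origin. These integrals all diverge if $2\leq \bD<p$, and all converge otherwise.
\end{introthm}

For $G=\bZ/p$, Theorems \ref{thm:MMP} and \ref{thm:formula} are due to Yasuda \cite{Yas14,Yas19}. The proof of Theorem \ref{thm:main} in \cite{PY26} resolves the $\alpha_p$-quotient by a Deligne--Mumford stack, stratifies the coarse space, and applies Batyrev's toric formula along the strata. R\"osler's identity of multi-sets then matches the result with the $p$-cyclic McKay correspondence of \cite{Yas14}. We use none of these steps, and we do not assume the case of $\bZ/p$. Our input from motivic integration is the general theory recalled in Section \ref{section:prelim}.

Several ingredients come from earlier work. Local slices are a classical tool for $\bG_a$-actions \cite[Chapter 1]{Fre17}, and the passage from $\bZ/p$ to the additive group is familiar in modular invariant theory (see \cite{Weh13}). The two actions are placed in one family in \cite[\S 3]{PY26}. The comparison of valuations in Proposition \ref{prop:arcs} is the one that produces $\sht$ in \cite{Yas14}, and it is carried out for $\alpha_p$ acting on a plane in \cite[\S 6]{TY20}. The proof of Theorem \ref{thm:MMP} bounds discrepancies by the method of \cite[\S 2]{Yas19}, and uses the weights of the blow-up in \cite{PY26}. What we add is the observation that, on a slice, it is enough to normalize the polar part of $w$. This avoids the integration over the space of $\alpha_p$-torsors proposed in \cite{TY20}. For linearly reductive finite group schemes, a class that contains neither of our groups, a motivic McKay correspondence has been proved by Satriano and Usatine \cite{SU26}.

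\section{Preliminaries}\label{section:prelim}

\subsection{Notations and conventions}
Sets of arcs are described by their points over an arbitrary algebraically closed extension $\kappa$ of $k$. We write $R=\kappa[[t]]$ and $K=\kappa((t))$, and we extend the valuation $\ord$ of $K$ to an algebraic closure $\overline K$. A vector over $\overline{K}$ is \emph{integral} if its entries have non-negative order. The \emph{centre} of an arc is the image of its closed point. For discrepancies $a(E;X)$ and the associated classes of singularities, see \cite{Kol13}.

\subsection{Stringy motivic invariant}\label{section:mst}
General references are \cite{Seb04,CLNS18}. As in \cite{PY26}, measures take values in the ring $\Muh$ obtained from the Grothendieck ring of varieties by identifying the source and target of every universal homeomorphism, inverting $\bL=[\bA^1]$, and completing with respect to dimension. A morphism of varieties that is injective on geometric points is piecewise a universal homeomorphism onto its image, so its source and its image have the same class.

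A finite sum $\sum_i[T_i]\bL^{m_i}$, where the $T_i$ are non-empty varieties, is called \emph{effective}. Its \emph{dimension} $\max_i(\dim T_i+m_i)$ is well defined, being half the degree of its Poincar\'e realization.

Let $X$ be a normal variety of dimension $d$ whose canonical sheaf is generated by a form $\eta$, and let $I\eta$ be the image of $\Omega_X^d\to\omega_X$. Normalize the motivic measure $\mu$ on arc spaces so that the total measure for a smooth variety is its class. For a measurable set $A\subset J_\infty X$, put
$$\nu(A)=\int_A\bL^{\ord I}\,d\mu .$$
Then $\mst(X)=\nu(J_\infty X)$, and $\mst(X)_{\mathbf 0}$ is the value of $\nu$ on the arcs centred at a closed point $\mathbf 0$.

The arcs lying in a proper closed subset of $X$ are negligible. If a cylinder $A$ contains no arc lying in the singular locus, then $\nu(A)$ is effective. Effective terms cannot cancel, which has two consequences. First, an integral can be computed from a countable partition into such cylinders, and it converges exactly when the resulting series does. Second, if such a cylinder $A$ is covered by finitely many others $A_i$, then $\dim\nu(A)\leq\max_i\dim\nu(A_i)$.

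\subsection{Change of variables}
We recall the existence of weak N\'eron models and the change of variables formula. Formal schemes are flat, separated and topologically of finite type over $k[[t]]$, of relative dimension $d$. Their arcs are their $R$-points.

\begin{theorem}[{\cite[\S\S 2.7 and 3.9]{LS03}, \cite{Seb04}}]\label{thm:standard}
Let $\fX$ be a formal scheme.
\begin{enumerate}
\item If the generic fibre of $\fX$ is smooth, there is a morphism $\fY\to\fX$ from a smooth formal scheme that is an open immersion on generic fibres and a bijection on arcs.
\item Let $f\colon\fY\to\fX$ be a morphism with $\fY$ smooth, and let $B$ be a cylinder of arcs of $\fY$ on which $f$ is injective. Suppose that $\ord\Jac_f$ is bounded on $B$, and that the order of contact with the non-smooth locus of $\fX$ is bounded on $f(B)$. Then $f(B)$ is a cylinder, and
$$\int_{f(B)}\bL^{\varphi}\,d\mu=\int_B\bL^{\varphi\circ f-\ord\Jac_f}\,d\mu$$
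for every bounded function $\varphi\colon f(B)\to\bZ$ whose fibres are cylinders.
\end{enumerate}
\end{theorem}

If $\fX$ is the completion of $X\otimes k[[t]]$, then $\ord\Jac_f=(\ord I)\circ f+\ord f^*\eta$. So (2) gives
\begin{equation}\label{eqn:cov}
\nu(f(B))=\int_B\bL^{-\ord f^*\eta}\,d\mu .
\end{equation}

It follows that $\nu$ can be computed in rational coordinates. Call $C\subset K^d$ a \emph{cylinder} if, for some $M\geq 0$, it is the preimage in $(t^{-M}R)^d$ of a constructible subset $C_M$ of the affine space $(t^{-M}R/t^MR)^d$. Put $\vol(C)=[C_M]\bL^{-Md}$, which does not depend on $M$.

\begin{corollary}\label{cor:chart}
Suppose that $X$ is affine, that $x\in\sO(X)$, and that $z\colon\{x\neq0\}\to\bA^d$ is an open immersion with $\eta=x\,dz_1\wedge\dots\wedge dz_d$. Let $A$ be a set of arcs with $\ord x=n<\infty$, such that $z(A)\subset K^d$ is a cylinder. Then $A$ is a cylinder and
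$$\nu(A)=\bL^{d-n}\vol(z(A)).$$
\end{corollary}
\begin{proof}
Let $\fX$ be the formal spectrum of the $t$-adic completion of the $k[[t]]$-subalgebra of $\sO(X)[1/x]\otimes k((t))$ generated by $\sO(X)$ and $(x/t^n)^{\pm1}$. Its arcs are the arcs of $X$ with $\ord x=n$. Its generic fibre is open in the analytification of $\{x\neq 0\}$, hence smooth. Take $\fY\to\fX$ as in Theorem \ref{thm:standard}(1).

For $m\gg0$ the functions $t^mz_i$ are regular on $\fX$. We get morphisms $f\colon\fY\to X$ and $g=t^mz\colon\fY\to\bA^d$ that are injective on arcs and, over $k[[t]]$, are open immersions on generic fibres. In particular their Jacobian orders are bounded. The cylinder $B=g^{-1}(t^mz(A))$ satisfies $f(B)=A$, and $\ord f^*\eta=n-md+\ord\Jac_g$. Applying \eqref{eqn:cov} to $f$ and to $g$ gives
$\nu(A)=\bL^{md-n}\mu(t^mz(A))=\bL^{d-n}\vol(z(A))$.
\end{proof}

\section{Arcs of linear quotients}\label{section:arcs}
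We now put coordinates on the quotients, describe their arcs, and measure them.

\subsection{Notations}
Let $\varepsilon\in\{0,1\}$ and
$$\wp(s)=s^p-\varepsilon s,\qquad G=\ker(\wp\colon\bG_a\to\bG_a),\qquad X=V/G.$$
Thus $G=\alpha_p$ if $\varepsilon=0$, and $G=\bZ/p$ if $\varepsilon=1$. The variety $X$ is normal and affine, and $V\to X$ is finite. Let $Z\subset X$ be the image of $\ker N$.

Throughout this section we assume that $\bD\geq2$. Equivalently, the codimension $d-l=\sum_\sigma d_\sigma$ of $Z$ is at least $2$. We order the blocks so that $\delta=d_1\geq1$, and we single out two coordinates of $V$:
$$x=v_{1,\delta},\qquad y=v_{1,\delta-1}.$$

\subsection{A slice and the canonical form}
By \eqref{eqn:action}, an element $s\in\bG_a$ fixes $x$ and sends $y$ to $y+sx$. So if $S=\{y=0,\ x\neq0\}\subset V$, the map $(s,v)\mapsto s\cdot v$ identifies $\bG_a\times S$ with $\{x\neq 0\}\subset V$. Dividing by $G$, we get
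\begin{equation}\label{eqn:chart}
X\supset\{x\neq0\}\ \cong\ \bA^1\times S,\qquad [s\cdot v]\longmapsto (w,v)=(\wp(s),v).
\end{equation}
This is an open subset of $\bA^d$, with coordinates $w$ and $v_{\sigma,i}$ for $(\sigma,i)\neq(1,\delta-1)$.

\begin{lemma}\label{lemma:form}
The variety $X\setminus Z$ is smooth, and $\omega_X$ is generated by
$$\eta=x\,dw\wedge\bigwedge_{(\sigma,i)\neq(1,\delta-1)}dv_{\sigma,i}.$$
\end{lemma}
\begin{proof}
Let $U=V\setminus\ker N$. A point $v$ of $U$ has a block whose last non-zero entry $v_{\sigma,i}$ has $i\geq1$, and then $(s\cdot v)_{\sigma,i-1}=v_{\sigma,i-1}+sv_{\sigma,i}$. So the stabilizer scheme of $v$ is trivial. Hence $U\to X\setminus Z$ is a $G$-torsor, and its base is smooth.

Consider the induced $\bG_a$-torsor $\pi\colon P=(\bG_a\times U)/G\to X\setminus Z$, where $G$ acts diagonally. The map $(s,u)\mapsto(w,v)=(\wp(s),(-s)\cdot u)$ identifies $P$ with $\bA^1\times U$, on which $a\in\bG_a$ acts by
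$$(w,v)\longmapsto(w+\wp(a),\,(-a)\cdot v).$$
This action preserves the volume form $dw\wedge\bigwedge_{\bI}dv_{\sigma,i}$. Contract this form with the vector field $\xi$ generating the action. The result is an invariant generator of $\pi^*\omega_{X\setminus Z}$, so it descends to a generator of $\omega_{X\setminus Z}$.

Over the chart \eqref{eqn:chart}, the subvariety $\bA^1\times S\subset P$ is a section of $\pi$. Since $dy$ restricts to zero on it and $\xi(y)=-x$, our generator is $\pm\eta$. It generates $\omega_X$ because $X$ is normal and $Z$ has codimension at least $2$.
\end{proof}

\subsection{Description of the arcs}
An arc of $X$ along which $x$ is not identically zero is determined by its generic point $(w,v)\in K\times S(K)$. To see which pairs occur, write
\begin{equation}\label{eqn:reduction}
w=\wp(a)+b+c,\qquad a\in t^{-1}\kappa[t^{-1}],\quad b\in\bigoplus_{h>0,\ p\nmid h}\kappa\, t^{-h},\quad c\in R.
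\end{equation}
Such an expression exists: since $\kappa$ is perfect, the polar terms with exponent divisible by $p$ can be removed one by one, starting with the highest pole. It is unique, because for $a\neq0$ the leading exponent of $\wp(a)$ is negative and divisible by $p$.

Let $j(w)$ be the order of the pole of $b$, with $j(w)=0$ if $b=0$. It belongs to $\bJ=\{0\}\cup\{j>0\mid p\nmid j\}$. The polynomials $b$ with a given value of $j$ form a variety $\Delta_j$. It is a point if $j=0$, and
$$\Delta_j\cong\bG_m\times\bA^{j-\lfloor j/p\rfloor-1}\qquad\text{if }j>0.$$

\begin{proposition}\label{prop:arcs}
Let $(w,v)\in K\times S(K)$, let $a$ be as in \eqref{eqn:reduction}, and let $j=j(w)$. Then $(w,v)$ comes from an arc of $X$ if and only if
$$\ord\,(a\cdot v)_{\sigma,i}\geq ij/p\qquad\text{for all }(\sigma,i)\in\bI.$$
This arc is centred at $\mathbf 0$ if and only if all the inequalities are strict. When $j=0$, it is centred on $Z$ if and only if those with $i\geq1$ are strict.
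\end{proposition}
\begin{proof}
Put $u=a\cdot v\in K^d$, and choose $r\in\overline K$ with $\wp(r)=b+c$. Then $(r+a)\cdot v=r\cdot u$ is a point of $V(\overline K)$ above $(w,v)$. Since $V\to X$ is finite, $(w,v)$ comes from an arc if and only if $r\cdot u$ is integral. In that case the centre is the image of the reduction of $r\cdot u$.

If $j=0$, then $r$ is integral. So $\exp(rN)$ and its inverse are integral matrices, and their reductions preserve $\{0\}$ and $\ker N$. These two sets are the preimages of $\mathbf 0$ and $Z$, and the assertions follow.

If $j>0$, then $\ord r=-j/p$ for both values of $\varepsilon$. The orders of $1,r,\dots,r^{p-1}$ are therefore distinct modulo $\bZ$. So no cancellation occurs in \eqref{eqn:action}, and
$$\ord\,(r\cdot u)_{\sigma,i}=\min_{0\leq h\leq d_\sigma-i}\big(\ord u_{\sigma,i+h}-hj/p\big).$$
In each block this is smallest for $i=0$, which gives the assertions.
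\end{proof}

\subsection{Measure of the arcs}
Let $j\in\bJ$, and let $\be=(e_0\leq\dots\leq e_{p-1})$ be integers with $e_i\geq ij/p$. Put $|\be|=\sum_{(\sigma,i)\in\bI}e_i$. For $n\in\bZ$, let $A(j,\be,n)$ be the set of pairs $(w,v)\in K\times S(K)$ such that
$$j(w)=j,\qquad \ord x=n,\qquad \ord\,(a\cdot v)_{\sigma,i}\geq e_i\quad\text{for all }(\sigma,i)\in\bI.$$
By Proposition \ref{prop:arcs} we may regard it as a set of arcs of $X$.

\begin{proposition}\label{prop:measure}
The set $A(j,\be,n)$ is empty for $n<e_\delta$. For $n\geq e_\delta$ it is a cylinder, and
$$\nu\big(A(j,\be,n)\big)=[\Delta_j]\,\bL^{d-|\be|}\cdot(1-\bL^{-1})\,\bL^{e_\delta-n}.$$
In particular, the sum of these measures over all $n$ is $[\Delta_j]\,\bL^{d-|\be|}$.
\end{proposition}
\begin{proof}
We express the conditions in terms of $(a,b,c,v)$. The first one says that $b\in\Delta_j$, and there is no condition on $c\in R$. The inequalities read as follows.
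\begin{itemize}
\item Since $(a\cdot v)_{1,\delta}=x$, the one of index $(1,\delta)$ says that $n\geq e_\delta$. Assume this from now on.
\item Since $(a\cdot v)_{1,\delta-1}=ax$, the one of index $(1,\delta-1)$ says that $a$ has a pole of order at most $n-e_{\delta-1}\geq 0$.
\item Each of the other $d-2$ has the form
$$v_{\sigma,i}\in-\sum_{h=1}^{d_\sigma-i}\frac{a^h}{h!}\,v_{\sigma,i+h}+t^{e_i}R.$$
It prescribes the coefficients of $v_{\sigma,i}$ in degrees less than $e_i$, as polynomials in the coefficients of $a$ and of the later entries of the block. The remaining coefficients are free.
\end{itemize}
The pole of $a$ is bounded. So for $M\gg0$ all solutions $(w,v)$ lie in $(t^{-M}R)^d$, and the conditions involve $c$ and $v$ only modulo $t^M$. By descending induction on $i$ in each block, the truncated solutions $(a,b,c,v)$ form a variety
$$T\cong\underbrace{\bA^{n-e_{\delta-1}}}_{a}\times\underbrace{\Delta_j}_{b}\times\underbrace{\bA^M}_{c}\times\underbrace{\bG_m\times\bA^{M-n-1}}_{x}\times\prod_{(\sigma,i)\neq(1,\delta-1),(1,\delta)}\bA^{M-e_i}.$$
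The morphism $T\to(t^{-M}R/t^MR)^d$ sending $(a,b,c,v)$ to $(\wp(a)+b+c,v)$ is injective on geometric points, by the uniqueness of \eqref{eqn:reduction}. Its image thus has class $[T]$, and our subset of $K^d$ is the cylinder over this image. Its volume is
$$[T]\,\bL^{-Md}=[\Delta_j]\,(1-\bL^{-1})\,\bL^{e_\delta-|\be|}.$$
By Lemma \ref{lemma:form} and Corollary \ref{cor:chart}, we obtain $\nu$ on multiplying by $\bL^{d-n}$.
\end{proof}

\subsection{MMP singularities of linear quotients}\label{section:MMP}
This subsection is not needed for Theorems \ref{thm:formula} and \ref{thm:main}. Since $\eta$ generates $\omega_X$, every divisor $E$ over $X$ satisfies $a(E;X)=\ord_E\eta$. Theorem \ref{thm:MMP} is an immediate consequence of the next two lemmas.

\begin{lemma}\label{lemma:upper}
Some exceptional divisor $E$ over $X$ has $a(E;X)=\bD-p$.
\end{lemma}
\begin{proof}
In the chart \eqref{eqn:chart}, give $w$ the weight $-p$ and $v_{\sigma,i}$ the weight $i$. This weight vector is primitive, as $0<\delta<p$. So the monomial valuation that it defines on $k(X)$ is $\ord_E$ for a toric divisor $E$. The form $\eta$ is the product of the monomial $xw\prod v_{\sigma,i}$ with the invariant volume form of the torus, which has a simple pole along $E$. Hence
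$$\ord_E\eta=\delta-p+\big(\bD-(\delta-1)\big)-1=\bD-p.$$
Extend $\ord_E$ to $k(V)=k(s,v)$. Since $\wp(s)=w$, the value of $s$ is $-1$. By \eqref{eqn:action}, the coordinate function $(s\cdot v)_{\sigma,i}$ of $V$ then has value at least $i$. So $E$ has a centre on $X$ and this centre lies in $Z$. In particular $E$ is exceptional.
\end{proof}

\begin{lemma}
If $\bD\geq p-1$, every exceptional divisor $E$ over $X$ has $a(E;X)\geq\min\{\bD-p,1\}$.
\end{lemma}
\begin{proof}
Let $\tau=\min\{\bD-p+1,2\}\geq 0$. We must show that $1+a(E;X)\geq\tau$. As $X\setminus Z$ is smooth, we may assume that the centre of $E$ lies in $Z$.

Choose a birational morphism $f\colon Y\to X$ on which $E$ appears. Shrink $Y$ so that $Y$ and $E$ are smooth and $Y\setminus E\to\{x\neq0\}$ is an open immersion. Let $B$ be the set of arcs of $Y$ having order of contact one with $E$. By \eqref{eqn:cov},
$$\nu(f(B))=[E](\bL-1)\bL^{-1-a(E;X)},$$
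which has dimension $d-1-a(E;X)$.

The arcs in $f(B)$ are centred on $Z$, and $x$ has order $n=\ord_Ex$ along them. By Proposition \ref{prop:arcs}, they are covered by $A(0,(0,1,\dots,1),n)$ and the finitely many non-empty sets $A(j,(\lceil ij/p\rceil)_i,n)$ with $j>0$. By Proposition \ref{prop:measure}, the measure of the first set has dimension at most $l\leq d-2$, and those of the others have dimension at most $d-\rho(j)$, where
$$\rho(j)=\sum_{(\sigma,i)\in\bI}\lceil iq\rceil-pq+\lfloor q\rfloor,\qquad q=j/p.$$
It remains to see that $\rho(j)\geq\tau$. Keep the term $\lceil q\rceil$ of index $(1,1)$, and bound the other terms below by $iq$. At least one of these has $i\geq1$, and for it the bound is strict. Therefore
$$\rho(j)>\lceil q\rceil+\lfloor q\rfloor+(\bD-1-p)q\geq2\lceil q\rceil-1-(2-\tau)\lceil q\rceil\geq\tau-1 .$$
Since $\rho(j)$ is an integer, we are done.
\end{proof}

\section{Stringy motivic invariants of linear quotients}
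It remains to add up the measures found in Proposition \ref{prop:measure}.

\subsection{Computation of the stringy motivic invariant}\label{section:computation}

\begin{proposition}\label{prop:series}
Let $G=\alpha_p$ or $\bZ/p$, let $X=\bA/(G,\bd)$, and assume that $\bD\geq2$. Then
$$\mst(X)=\bL^d+\bL^l\,\Sigma\quad\text{and}\quad\mst(X)_{\mathbf 0}=1+\Sigma,\qquad\text{where }\ \Sigma=\sum_{j>0,\ p\nmid j}[\Delta_j]\,\bL^{-\sht(j)}.$$
The series and the two integrals converge if and only if $\bD\geq p$, in which case
$$\Sigma=\frac{1-\bL^{-1}}{1-\bL^{p-1-\bD}}\sum_{j=1}^{p-1}\bL^{j-\sht(j)}.$$
In particular, Theorem \ref{thm:formula} holds.
\end{proposition}
\begin{proof}
Discard the negligible set of arcs lying in $\{x=0\}$. By Proposition \ref{prop:arcs}, the remaining arcs are partitioned by the sets $A(j,\be,n)$ with $j\in\bJ$, $n\geq0$ and $e_i=\lceil ij/p\rceil$. Here $|\be|=0$ if $j=0$. If $j>0$ then $|\be|=\sht(j)+d-l$, since $ij/p$ is an integer only for $i=0$. The arcs centred at $\mathbf 0$ are partitioned in the same way with $e_i=\lfloor ij/p\rfloor+1$, so that $|\be|=\sht(j)+d$. Both formulas now follow from Proposition \ref{prop:measure}.

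The term of index $j$ in $\Sigma$ is $(1-\bL^{-1})\bL^{j-\lfloor j/p\rfloor-\sht(j)}$. Replacing $j$ by $j+p$ multiplies it by $\bL^{p-1-\bD}$. So $\Sigma$ is a sum of $p-1$ geometric series with this ratio.
\end{proof}

\subsection{Comparison of the two quotients}\label{section:comparison}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\bD\geq2$, the expressions in Proposition \ref{prop:series} do not depend on $G$. For $\bD=0$ the actions are trivial. For $\bD=1$ the only coordinate that moves is $y\mapsto y+sx$, and the invariants form the polynomial ring in $y^p-\varepsilon x^{p-1}y$ and the coordinates other than $y$. So for $\bD\leq 1$ both quotients are isomorphic to $\bA^d$, with invariants $\bL^d$ and $1$.
\end{proof}

The divergent range $2\leq\bD<p$ is the one in which the quotients are not klt, by Lemma \ref{lemma:upper} and Theorem \ref{thm:MMP}. There both invariants are undefined in the convention of \cite{PY26}.

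\subsection{The Farey sum}\label{section:Farey}
Let $F$ be the set of reduced fractions $s/r\in(0,1]$ with $r\leq\max\bd$. Let $N_r$ be the number of $(\sigma,i)\in\bI$ with $i\geq1$ and $r\mid i$, and put
$$\theta(q)=1-\lfloor q\rfloor+\lfloor pq\rfloor-\sum_{(\sigma,i)\in\bI}\lfloor iq\rfloor\qquad\text{for }q\in[0,1].$$
The formula of Posva and Yasuda follows from Theorem \ref{thm:formula} by telescoping.

\begin{corollary}
If $\bD\geq p$, then
$$\mst\big(\bA/(\alpha_p,\bd)\big)=\bL^d-\bL^l+\frac{\bL^{l-1}}{1-\bL^{p-1-\bD}}\sum_{s/r\in F}(\bL^{N_r}-1)\bL^{\theta(s/r)}.$$
\end{corollary}
\begin{proof}
The right-continuous step function $\theta$ goes from $\theta(0)=1$ to $\theta(1)=p-\bD$. It has two kinds of jumps, which occur at distinct points because $\max\bd<p$. At $j/p$, for $1\leq j\leq p-1$, it rises from $j-\sht(j)$ to $j-\sht(j)+1$. At $s/r\in F$ it drops by $N_r$. The latter includes the point $1$, where the jumps of $-\lfloor q\rfloor$ and $\lfloor pq\rfloor$ cancel. Adding up the jumps of $\bL^\theta$ gives
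$$\bL^{p-\bD}-\bL=(\bL-1)\sum_{j=1}^{p-1}\bL^{j-\sht(j)}-\sum_{s/r\in F}(\bL^{N_r}-1)\bL^{\theta(s/r)}.$$
Substitute this into Theorem \ref{thm:formula}.
\end{proof}

The last identity holds with $\bL$ an indeterminate. Divided by $\bL-1$, it is the equality of multi-sets proved by R\"osler in the appendix of \cite{PY26}.

\end{document}
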